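\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\FMod}{FMod}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Cadm}{\mathscr{C}_{\mathrm{adm}}(S,\phi)}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Hphi}{\mathcal{H}_\phi}
\newcommand{\Cbd}{\mathscr{C}(\overline{\mathcal{H}_\phi})}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\hP}{\widehat{\mathcal{P}}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}

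\title[Admissible curves, strata, and the pants graph]
{Admissible curve graphs and the boundary of marked strata via the pants graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Calderon and Russell proved that the admissible curve graph of a framed surface of
genus at least 3 is hierarchically hyperbolic and is not Gromov hyperbolic. We give a
short proof, which compares this graph directly with a coned-off pants graph and
needs neither curve surgery nor the classification of framings. The same comparison
gives their second result, the hierarchical hyperbolicity of the graph that records
the boundary of a marked stratum of abelian differentials. We show that this second
graph is Gromov hyperbolic exactly when the differentials have at least three zeros,
correcting the assertion that it never is.
\end{abstract}

\maketitle

\section{Introduction}

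An abelian differential frames the complement of its zeros. Calderon and Salter
\cite{CS} showed that, in genus at least 5, the monodromy group of a
non-hyperelliptic stratum component is the stabilizer $\FMod(S,\phi)$ of this framing
$\phi$ in the mapping class group $\Mod(S)$. One would like to know how much of the
coarse geometry of $\Mod(S)$ and of Teichm\"uller space is inherited by these
infinite-index subgroups and by strata. Calderon and Russell \cite{CR} took up this
question by studying two analogues of the curve graph.

\subsection{The two graphs}
A framing assigns a winding number to each oriented curve. A curve is
\emph{admissible} if it is nonseparating and its winding number vanishes. The graph
$\Cadm$ has the admissible curves as vertices, with edges for disjointness. Our main
purpose is to give a short proof of the following theorem.

\begin{maintheorem}[{\cite[Theorem A]{CR}}]\label{thm:A}
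Let $\phi$ be any framing of a surface $S=S_{g,n}$ with $g\ge3$. Then $\Cadm$ is
hierarchically hyperbolic, and it is not Gromov hyperbolic.
\end{maintheorem}

For the second graph, let $\cH$ be a non-hyperelliptic component of a stratum of
holomorphic differentials of genus $g$ with $n$ zeros. Let $\Hphi\subset\cT_{g,n}$ be
the locus of marked surfaces that carry a differential in $\cH$ with framing $\phi$,
the zeros being the marked points. We always choose $\phi$ so that this locus is
nonempty. For $g\ge5$ these loci are the components of the preimage of $\cH$ in
Teichm\"uller space \cite[Theorem A]{CS}. The vertices of $\Cbd$ are the multicurves
$\gamma$ for which the closure of $\Hphi$ in augmented Teichm\"uller space meets the
stratum $\cT_{g,n}(\gamma)$ where exactly $\gamma$ is pinched. Two vertices are
adjacent if one contains the other.

\begin{maintheorem}\label{thm:B}
For $g\ge3$, the graph $\Cbd$ is hierarchically hyperbolic. It is Gromov hyperbolic
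if and only if $n\ge3$.
\end{maintheorem}

\begin{remark}
Hierarchical hyperbolicity here is due to Calderon and Russell \cite[Theorem B]{CR}.
Their theorem also asserts that $\Cbd$ is never Gromov hyperbolic, and this part fails
for $n\ge3$. The last step of their proof cuts $S$ into two planar pieces, one holding
all the punctures, and claims that every vertex meets both pieces. It overlooks the
curves around two punctures, which are pinched when two zeros collide
(Lemma~\ref{lem:collide}). Theorem~\ref{thm:A} is not affected.
\end{remark}

\subsection{Earlier work and outline of the proof}
The framework is due to Vokes \cite{Vokes}. She models a graph of multicurves by a
hierarchically hyperbolic graph that depends only on its \emph{witnesses}, the
subsurfaces met by every vertex. Her quasi-isometry with the model uses an action of
the whole mapping class group, which our graphs lack. Calderon and Russell
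\cite[\S4]{CR} get around this by attaching genus-separating curves to each vertex of
the model and comparing these through a case analysis of arcs and surgeries. For
$\Cbd$ they add a second comparison, based on multi-scale differentials and on a
classification of orbits of two-level multicurves \cite[\S\S5--6]{CR}.

We attach objects only to pants decompositions. A pants decomposition $P$ coarsely
determines a one-holed torus, which contains an admissible curve $F(P)$. We must show
that $F(P)$ hardly moves when $P$ is changed inside a non-witness $Y$. If the
complement of $Y$ has genus, it contains a one-holed torus close to $P$. If not, we
take an admissible curve outside $Y$ and move it close to $P$ by a mapping class
supported outside $Y$. On a planar surface this does not change its winding number.
Either way we obtain an admissible curve that stays close to $F(P)$ however $P$
changes inside $Y$. The argument applies to $\Cbd$ as well, because the commutator
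subgroup of a planar mapping class group preserves every framing and still acts
coboundedly on the pants graph.

Several ingredients are borrowed. Following a path of one-holed tori by admissible
curves is Salter's ``hitchhiking'' argument \cite{Salter}, also used in \cite{CR}.
Lemma~\ref{lem:connected} uses Putman's method \cite{Putman}, and
Lemma~\ref{lem:handle} is a finiteness-of-orbits argument of the kind in
\cite[\S4]{Vokes}. The use of partitions to control winding numbers on planar
subsurfaces, and the shape of our two disjoint witnesses, come from \cite{CR}. We do
not assume any result of that paper.

Section~\ref{sec:background} collects elementary facts and Section~\ref{sec:model}
describes the model. Section~\ref{sec:qi} contains the comparison and completes the
proof of Theorem~\ref{thm:A}. Section~\ref{sec:strata} is needed only for
Theorem~\ref{thm:B}.

\section{Framings and handles}\label{sec:background}

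Throughout, $S=S_{g,n}$ is oriented, $g\ge3$, $n\ge1$, and mapping classes fix each
puncture. Curves are simple, essential and nonperipheral, and multicurves are
nonempty. A \emph{subsurface} is $S$ or a component of the complement of a
multicurve. Everything is taken up to isotopy. In particular, disjoint multicurves may
share curves, and $\partial Y$ is disjoint from $Y$. We write
$\langle\cdot,\cdot\rangle$ for algebraic intersection number.

The group $\Mod(Y)\le\Mod(S)$ of classes supported in $Y$ is generated by finitely
many Dehn twists about curves in $Y$ or $\partial Y$ \cite[\S4.4]{FM}. The pants graph
$\cP(Y)$ is connected \cite{HT}, and $\Mod(Y)$ acts on it with finitely many orbits of
vertices and edges. (For a pair of pants it is a point.) As $Y$ has finitely many
possible topological types,
\begin{equation}\label{eq:dense}
\text{every orbit of $\Mod(Y)$ in $\cP(Y)$ is $C_0$-dense, for some $C_0=C_0(S)$.}
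\end{equation}
We will also use that if isometries $t_1,\dots,t_m$ of a metric space fix points
$x_1,\dots,x_m$ respectively, then for every point $x$ and all integers $k_j$,
\begin{equation}\label{eq:elliptic}
d(x,t_1^{k_1}\cdots t_m^{k_m}x)\le\sum_j d(x,t_j^{k_j}x)\le 2\sum_j d(x,x_j).
\end{equation}

\subsection{Winding numbers}
A \emph{framing} is a trivialization of $TS$, which we may take to respect the
orientation. We write $\phi(c)$ for the winding number of the tangent vector of an
oriented simple loop $c$ with respect to the framing $\phi$. Isotopy classes of
framings form a torsor over $H^1(S;\ZZ)$, a class $u$ changing $\phi(c)$ by $u([c])$.
So a framing is determined by its winding numbers on loops spanning $H_1(S;\ZZ)$. We
use two identities of Humphries and Johnson \cite{HJ}.
\begin{enumerate}
\item[(TL)] \emph{Twist-linearity:}
$\phi(T_a^k b)=\phi(b)+k\langle b,a\rangle\phi(a)$.
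\item[(HC)] \emph{Homological coherence:} the winding numbers of the boundary
components of a subsurface $Y$ and of the loops around its punctures, all oriented
with $Y$ on the left, sum to $\chi(Y)$.
\end{enumerate}

\subsection{Handles}
A \emph{handle} is a subsurface of genus one with one boundary component and no
punctures. Every curve is disjoint from some handle, and so is every handle. Let
$\cG$ be the graph of handles, with edges for disjointness.

\begin{lemma}\label{lem:euclid}
Every handle contains an admissible curve.
\end{lemma}

\begin{proof}
Take curves $a,b$ in the handle that cross once. Replacing $b$ by $T_a^{\pm1}b$, or
$a$ by $T_b^{\pm1}a$, gives another such pair. By (TL), these replacements let us run
the Euclidean algorithm on $(\phi(a),\phi(b))$ until one entry is zero.
\end{proof}

\begin{lemma}\label{lem:connected}
The graph $\cG$ is connected.
\end{lemma}

\begin{proof}
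Since $\Mod(S)$ is transitive on handles, it suffices to find disjoint handles
$H_0,H_1$ whose stabilizers generate $\Mod(S)$. The component of $\cG$ containing them
is then invariant. On a closed surface of genus at least 3, each curve of Lickorish's
generating set \cite[\S4.4]{FM} misses the first or the last handle in the standard
picture. Now add the punctures one at a time, outside these two handles. Each new
stabilizer surjects onto the old one, and the kernel of the Birman exact sequence is
generated by pushes along loops that miss $H_0$ or miss $H_1$.
\end{proof}

\section{The pants graph as a model}\label{sec:model}

Let $\cX$ be a nonempty graph whose vertices are multicurves on $S$. A subsurface
other than a pair of pants is a \emph{witness} for $\cX$ if no vertex of $\cX$ is
disjoint from it.

\begin{definition}
Two pants decompositions of $S$ \emph{agree outside $Y$} if both contain $\partial Y$
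and they have the same curves outside $Y$. The graph $\hP=\hP_\cX$ is obtained from
$\cP=\cP(S)$ by joining two pants decompositions whenever they agree outside a
subsurface that is disjoint from some vertex of $\cX$.
\end{definition}

The next theorem is a special case of general results of Behrstock, Hagen and Sisto.
It plays the part that Vokes's model plays in \cite{CR}, and requires no group action
on $\cX$. For the axioms of hierarchical hyperbolicity, and its invariance under
quasi-isometry, see \cite{BHS2}.

\begin{theorem}\label{thm:model}
The graph $\hP$ is hierarchically hyperbolic, and its unbounded projections are the
subsurface projections to the curve graphs of witnesses. It is Gromov hyperbolic if
and only if no two witnesses are disjoint.
\end{theorem}

\begin{proof}
We combine three published statements.
\begin{enumerate}
\item The pants graph is hierarchically hyperbolic with respect to the subsurface
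projections of Masur and Minsky \cite{MM}; see \cite[Theorem G]{BHS1} and
\cite[\S11]{BHS2}. The domains are the subsurfaces other than pairs of pants, with
their unbounded curve graphs, and disjoint unions of these, with uniformly bounded
graphs. Nesting is inclusion and orthogonality is disjointness. Up to uniformly
bounded Hausdorff distance, the factors $\mathbf F_U\times\{e\}$ of the standard
product region of $U$ are the classes of pants decompositions that agree outside $U$.
\item If a set $\mathfrak U$ of domains in a hierarchically hyperbolic space is closed
under passing to nested domains, then coning off all $\mathbf F_U\times\{e\}$ with
$U\in\mathfrak U$ gives a hierarchically hyperbolic space. Its domains are those not
in $\mathfrak U$, with the same projections and relations
\cite[Proposition 2.4]{BHS3}.
\item A hierarchically hyperbolic space is Gromov hyperbolic if and only if there is a
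constant $R$ such that no two orthogonal domains both have projections of diameter
greater than $R$ \cite[Corollary 2.16]{BHS4}.
\end{enumerate}
Let $\mathfrak U$ consist of the domains of $\cP$ none of whose components is a
witness. A subsurface of a non-witness is a non-witness, so (2) applies. The resulting
space is quasi-isometric to $\hP$ by (1), since a change inside a disconnected domain
can be made one component at a time. Its unbounded domains are the witnesses, and (3)
gives the last claim.
\end{proof}

All of our change-of-coordinates arguments take place in $\cP$ and $\cG$, where the
full mapping class group acts.

\begin{lemma}\label{lem:handle}
There are a constant $D$ and an assignment of a handle $H(P)$ to each $P\in\cP$ with
the following properties.
\begin{enumerate}
\item If $P$ and $P'$ are adjacent in $\cP$, then $d_\cG(H(P),H(P'))\le D$.
\item If a multicurve $\gamma\subseteq P$ is disjoint from some handle, then it is
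disjoint from a handle within distance $D$ of $H(P)$.
\item $P$ is within distance $D$ in $\cP$ of a pants decomposition containing
$\partial H(P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a handle $H_0$ and representatives $P_1,\dots,P_r$ for the $\Mod(S)$-orbits of
pants decompositions. Set
\[
\tau(P)=\{fH_0 : f\in\Mod(S)\text{ and } fP_j=P\text{ for some }j\}.
\]
This set is nonempty, and $\tau(fP)=f\tau(P)$. The twists about the curves of $P_j$
generate an abelian subgroup of finite index in the stabilizer of $P_j$, and each of
them fixes a handle. By \eqref{eq:elliptic} and Lemma~\ref{lem:connected}, the set
$\tau(P_j)$ is bounded in $\cG$.

Choose any $H(P)\in\tau(P)$. For a single edge of $\cP$, a single pair $(P,\gamma)$,
or a single pair $(P,H)$ with $H\in\tau(P)$, the corresponding assertion holds with
some finite constant that does not depend on these choices. Each of the three kinds of
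object falls into finitely many $\Mod(S)$-orbits, so one constant works for all.
\end{proof}

\section{Comparison with the model}\label{sec:qi}

\subsection{A criterion}
Both main theorems follow from the next proposition.

\begin{proposition}\label{prop:criterion}
Let $\cX$ be a graph of multicurves in which adjacent vertices are disjoint. Suppose
that the following hold for some constant $C$.
\begin{enumerate}[label=\textup{(X\arabic*)}]
\item Each handle $H$ contains a nonseparating curve $a_H$ that is a vertex, and
$d_\cX(a_H,\gamma)\le C$ for every vertex $\gamma$ disjoint from $H$.
\item Each vertex $\gamma$ is equal or adjacent to a vertex $\gamma_0\subseteq\gamma$
that is disjoint from some handle.
\item For each planar subsurface $Z$ there is a subgroup $G_Z\le\Mod(Z)$ that has
$C$-dense orbits in $\cP(Z)$ and takes vertices disjoint from $\partial Z$ to
vertices.
\end{enumerate}
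Then $\cX$ is connected, and any map $\sigma\colon\cX\to\hP$ that extends each vertex
to a pants decomposition is a quasi-isometry.
\end{proposition}

\begin{proof}
Define $F\colon\hP\to\cX$ on vertices by $F(P)=a_{H(P)}$. We show that $\sigma$ and
$F$ are coarsely Lipschitz and coarsely inverse to each other. Write $x\approx y$ if
the distance from $x$ to $y$, in $\cX$ or in $\hP$, is bounded in terms of $S$ and
$C$.

\medskip\noindent\textbf{Step 1: $\sigma$ is coarsely Lipschitz.}
Each of the at most $|\chi(S)|$ components of the complement of a vertex $\gamma$ is
disjoint from $\gamma$. Changing one component at a time, we see that any two pants
decompositions containing $\gamma$ are within $|\chi(S)|$ of each other in $\hP$.
Adjacent vertices of $\cX$ lie in a common pants decomposition, so $\sigma$ is
coarsely Lipschitz.

\medskip\noindent\textbf{Step 2: $F$ on the pants graph.}
By (X1), the map $H\mapsto a_H$ is $C$-Lipschitz on $\cG$. Lemma~\ref{lem:handle} then
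gives three facts.
\begin{enumerate}[label=(\alph*)]
\item If $P$ and $Q$ are at bounded distance in $\cP$, then $F(P)\approx F(Q)$.
\item If $P$ contains a vertex $\gamma$ of $\cX$, then $F(P)\approx\gamma$. Indeed,
the vertex $\gamma_0$ of (X2) is disjoint from a handle $H$ within $D$ of $H(P)$, so
$\gamma\approx\gamma_0\approx a_H\approx F(P)$.
\item If $P$ contains the boundary of a handle $H$, then $F(P)\approx a_H$. Indeed,
$\partial H$ is disjoint from a handle within $D$ of $H(P)$, and that handle is equal
to or disjoint from $H$.
\end{enumerate}

\medskip\noindent\textbf{Step 3: $F$ on the added edges.}
Suppose that $P$ and $P'$ agree outside $Y$, and that $Y$ is disjoint from a vertex
$\gamma$. Let $Z_1,\dots,Z_m$ be the components of $S\setminus\partial Y$ other than
$Y$. We will apply the same boundedly many elementary moves, all outside $Y$, to $P$
and to $P'$, obtaining $Q$ and $Q'$ with $F(Q)\approx F(Q')$. Then
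$F(P)\approx F(P')$ by (a).

Suppose first that some $Z_j$ has positive genus. By \eqref{eq:dense}, at most $C_0$
moves in $Z_j$ make both decompositions contain the boundary of a handle
$H\subseteq Z_j$. By (c), $F(Q)\approx a_H\approx F(Q')$.

Otherwise every $Z_j$ is planar. Extend $\gamma\cup\partial Y$ to a pants
decomposition $R$. By (X3), there is $f_j\in G_{Z_j}$ taking $R|_{Z_j}$ to within $C$
of $P|_{Z_j}$ in $\cP(Z_j)$, and $f\gamma$ is a vertex for $f=f_1\cdots f_m$. At most
$mC$ moves outside $Y$ make both decompositions coincide with $fR$ outside $Y$, and
hence contain $f\gamma$. By (b), $F(Q)\approx f\gamma\approx F(Q')$.

Together with (a), this shows that $F$ is coarsely Lipschitz on $\hP$.

\medskip\noindent\textbf{Step 4: the maps are coarsely inverse.}
By (b), $F\sigma(\gamma)\approx\gamma$; in particular $\cX$ is connected. Given $P$,
put $H=H(P)$. By Lemma~\ref{lem:handle}(3), $P\approx Q$ for some $Q$ containing
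$\partial H$. Replace the curve of $Q$ inside $H$ by $a_H$, and call the result $Q'$.
If $H'$ is a handle disjoint from $H$, then the vertex $a_{H'}$ is disjoint from $H$,
so $Q$ and $Q'$ are equal or adjacent in $\hP$. Finally,
$Q'\approx\sigma(a_H)=\sigma F(P)$ by Step 1.
\end{proof}

\subsection{Disjoint witnesses}
The failure of Gromov hyperbolicity comes from the following construction.

\begin{lemma}\label{lem:witnesses}
Fix $N\ge0$ and divide the punctures into two possibly empty sets. Then $S$ can be cut
along $g+1$ curves into planar subsurfaces $W^+$ and $W^-$, containing these two sets,
so that $|\phi(c)|>N$ for every nonseparating curve $c$ disjoint from $W^+$ or from
$W^-$.
\end{lemma}

\begin{proof}
Begin with any curves $a_0,\dots,a_g$ that cut $S$ into planar subsurfaces $W^\pm$
with the prescribed punctures, and orient them as the boundary of $W^+$. Since
$a_1\cup\dots\cup a_g$ does not separate, some curve $b$ has $\langle a_i,b\rangle=1$
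for $1\le i\le g$. Then $\langle a_0,b\rangle=-g$, so no proper nonempty subfamily of
these $g+1$ numbers sums to zero.

Let $c$ be a nonseparating curve of $S$ lying in $W^+$ or $W^-$, possibly parallel to
some $a_i$. It separates that planar subsurface, leaving some of the $a_i$ on each
side. Hence $\langle c,b\rangle\ne0$. By (HC), $|\phi(c)|$ depends only on how $c$
divides the boundary curves and punctures, so $|\phi(c)|\le M$ for some $M$
independent of $c$.

Choose $b'$ homologous to $b$ so that the two curves cobound an unpunctured subsurface
of genus one. Then $\phi(b)-\phi(b')=\pm2$ by (HC). For $f=T_b^kT_{b'}^{-k}$, (TL)
gives
\[
\phi(fc)=\phi(c)\pm2k\langle c,b\rangle,
\qquad\text{so}\qquad |\phi(fc)|\ge 2k-M .
\]
Take $2k>M+N$ and replace $W^\pm$ by $fW^\pm$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We apply Proposition~\ref{prop:criterion} to $\Cadm$. Condition (X1) holds by
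Lemma~\ref{lem:euclid}, and (X2) holds with $\gamma_0=\gamma$. For (X3), take
$G_Z=\Mod(Z)$ and use \eqref{eq:dense}. A curve disjoint from $\partial Z$ has zero
algebraic intersection with every curve in the planar surface $Z$. By (TL), the twists
generating $\Mod(Z)$ therefore preserve the set of admissible curves disjoint from
$\partial Z$.

So $\Cadm$ is quasi-isometric to $\hP$, and is hierarchically hyperbolic by
Theorem~\ref{thm:model}. The subsurfaces $W^\pm$ of Lemma~\ref{lem:witnesses}, with
$N=0$, have $g+1\ge4$ boundary components each, and no admissible curve is disjoint
from either. They are disjoint witnesses, so $\Cadm$ is not Gromov hyperbolic.
\end{proof}

\section{The boundary of a marked stratum}\label{sec:strata}

Write $\Gamma=\FMod(S,\phi)$. This group preserves $\Hphi$, and so acts on $\Cbd$. We
first prove two lemmas about $\Gamma$, valid for any framing, and then use them to
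check the hypotheses of Proposition~\ref{prop:criterion}.

\subsection{Framed mapping classes on subsurfaces}

\begin{lemma}\label{lem:commutator}
If $Z$ is planar, the commutator subgroup $G_Z$ of $\Mod(Z)$ is contained in $\Gamma$.
Its orbits in $\cP(Z)$ are $C$-dense for some $C=C(S)$.
\end{lemma}

\begin{proof}
Curves $c,d$ in $Z$ have $\langle c,d\rangle=0$. For any framing $\psi$, (TL) gives
\[
\psi\circ T_c\circ T_d=\psi+\psi(c)\langle\cdot,c\rangle+\psi(d)\langle\cdot,d\rangle,
\]
which is symmetric in $c$ and $d$. Thus $\Mod(Z)$ acts on the set of framings through
an abelian group, and $G_Z\le\Gamma$.

Let $t_1,\dots,t_m$ be Dehn twists generating $\Mod(Z)$. Each fixes a vertex of
$\cP(Z)$. Every $h\in\Mod(Z)$ can be written as $f\,t_1^{k_1}\cdots t_m^{k_m}$ with
$f\in G_Z$. For a fixed $Q\in\cP(Z)$, \eqref{eq:elliptic} bounds $d(fQ,hQ)$
independently of $h$. By \eqref{eq:dense}, the orbit $G_ZQ$ is coarsely dense, and
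hence so is every orbit. The constant depends only on the topological type of $Z$.
\end{proof}

The next lemma is an instance of framed change of coordinates; compare \cite[\S2]{CS}
and \cite[\S\S2, 6]{CR}. Its proof uses Johnson's quadratic form \cite{Johnson}. This
is the function $q\colon H_1(S;\ZZ)\to\ZZ/2$ with
\[
q([c])=\phi(c)+1\ \text{ for simple loops } c,
\qquad q(v+w)=q(v)+q(w)+\langle v,w\rangle .
\]

\begin{lemma}\label{lem:transitive}
Let $Y$ be a subsurface. Suppose that $Y$ has genus at least 2, or that it has genus 1
and all of its nonseparating curves are admissible. Then $\Gamma\cap\Mod(Y)$ is
transitive on the admissible curves in $Y$ that do not separate $Y$.
\end{lemma}

\begin{proof}
In genus 1, the twists about nonseparating curves of $Y$ lie in $\Gamma$ by (TL). They
generate $\Mod(Y)$ modulo boundary twists \cite[Theorem 4.9]{FM}, which proves the
claim.

Now let the genus be at least 2. For $v$ in the image of $H_1(Y;\ZZ)$ in $H_1(S;\ZZ)$,
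consider the framing $\phi_v=\phi+\langle\cdot,v\rangle$. If $c$ is a simple loop in
$Y$, possibly peripheral, then (TL) gives
\[
\phi_v\circ T_c^{\pm1}=\phi_{v'},\qquad\text{where } v'=v\pm\phi_v(c)[c].
\]
Call $v\mapsto v'$ a \emph{move along $c$}. Moves preserve $q$: with $m=\phi_v(c)$ we
have $q(v')=q(v)+m(m+1)=q(v)$.

Given $a,a'$ as in the statement, choose $h\in\Mod(Y)$ with $ha=a'$. Writing $h$ as a
product of twists, we get $\phi\circ h=\phi_v$ with $q(v)=0$. Also
$\langle a,v\rangle=\phi(a')-\phi(a)=0$. It suffices to carry $v$ to $0$ by moves
along loops disjoint from $a$. The product $h'$ of the corresponding twists then
satisfies $hh'\in\Gamma$ and $hh'a=a'$. Such moves keep $\phi_v(a)=0$.

Let $H\subset Y$ be a handle containing $a$. Since $\langle a,v\rangle=0$, the class
$v$ is a multiple of $[a]$ plus a sum of classes of simple loops in $Y\setminus H$.
For such a loop $c$, let $c'$ be a band sum of $c$ and $a$ in $Y$, oriented so that
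$[c']=[c]\pm[a]$. These three loops bound a pair of pants, so
$\phi_v(c')=\phi_v(c)\pm1$ by (HC). Moves of opposite signs along $c'$ and $c$
therefore add either $[c]$ or $-[c]$ to $v$, as we please, modulo $[a]$. So we can
reach $v=k[a]$.

As $q(v)=0$ and $q([a])=1$, the integer $k$ is even. Choose $b\subset Y$ that cobounds
with $a$ an unpunctured subsurface of genus one. Then $[b]=\pm[a]$ and
$\phi_v(b)=\pm2$, so moves along $b$ carry $v$ to $0$.
\end{proof}

\subsection{Pinching curves}
From now on $\phi$ is the framing of a marked differential in $\cH$, whose zeros have
orders $k_1,\dots,k_n$, and ``vertex'' refers to $\Cbd$. In the framing of a
differential, a closed regular geodesic has winding number $0$. A clockwise loop
around a point of order $m$ has winding number $-1-m$.

We use two standard facts about degeneration; see \cite{HK} and \cite[\S3]{BCGGM}.
First, $X_j$ converges to $X\in\cT_{g,n}(\gamma)$ exactly when compact sets exhausting
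the complement of the nodes of $X$ embed in the $X_j$, respecting the markings, with
quasiconformal dilatation tending to $1$. For example, inserting taller and taller
flat cylinders along disjoint, non-isotopic closed regular geodesics pinches exactly
those curves. This operation stays in $\Hphi$.

Second, the Hodge bundle extends over the Deligne--Mumford compactification. So if
$X_j\to X$ and $\omega_j\ne0$ is holomorphic on $X_j$, then after rescaling and
passing to a subsequence, the $\omega_j$ converge locally uniformly away from the
nodes to a differential $\omega$ on $X$. This limit is not identically zero and has at
worst simple poles at the nodes.

\begin{lemma}\label{lem:pairs}
Every admissible curve is a vertex. So is every nonseparating union of two disjoint
admissible curves.
\end{lemma}

\begin{proof}
By \cite[Theorem 1.10]{Wright}, every stratum component contains a differential with
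$g$ horizontal cylinders whose core curves are independent in homology. Let $a_0,b_0$
be two such core curves on a surface in $\Hphi$. Inserting cylinders shows that $a_0$
and $a_0\cup b_0$ are vertices. Lemma~\ref{lem:transitive} with $Y=S$ moves $a_0$ to
any admissible curve $a$. With $Y=S\setminus a$, it then moves the image of $b_0$ to
any admissible curve that is nonseparating in $S\setminus a$.
\end{proof}

\begin{lemma}\label{lem:top}
If a vertex $\gamma$ contains no admissible curve, then $S\setminus\gamma$ has a
component $Y$ of positive genus such that
\begin{enumerate}
\item $|\phi(c)|\le|\chi(S)|$ for every curve $c$ of $\partial Y$, and
\item $\gamma\cup a$ is a vertex for every admissible $a\subset Y$ that does not
separate $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $X_j\in\Hphi$ converging to $X\in\cT_{g,n}(\gamma)$, with differentials
$\omega_j\to\omega$ as above. Let $Y$ be a component on which $\omega$ is not
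identically zero. By Hurwitz's theorem, the zeros of $\omega$ in $Y$ are exactly the
marked points in $Y$, so $\omega$ induces the framing $\phi|_Y$.

Suppose that $\omega|_Y$ has a pole at a node. The corresponding curve of $\gamma$ has
winding number $0$. It has nonzero $\omega_j$-period for large $j$, so it is
nonseparating, and hence admissible. This is excluded. Thus $\omega$ is holomorphic on
the closed surface $\overline Y$ obtained by filling in the nodes and marked points,
and $Y$ has positive genus. All the terms in (HC) for $Y$ are negative, which proves
(1). If the genus is 1, then $(\overline Y,\omega)$ is a flat torus. Every
nonseparating curve of $Y$ is then isotopic in $\overline Y$ to a geodesic, and so is
admissible. In all cases Lemma~\ref{lem:transitive} applies to $Y$, and it suffices to
prove (2) for a single curve $a$.

Every nonzero holomorphic differential on a closed surface has a cylinder
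\cite{Masur}. Let $a$ be a closed regular geodesic of $(\overline Y,\omega)$ that
avoids the nodes. Its period is nonzero, so it does not separate $Y$, and it is
admissible. A thin cylinder around $a$ persists on $(X_j,\omega_j)$ for large $j$.
Insert a flat cylinder of height $j$ along its core. The resulting surfaces lie in
$\Hphi$. They converge to the point of $\cT_{g,n}(\gamma\cup a)$ obtained by cutting
$X$ along $a$ and attaching two half-infinite cylinders.
\end{proof}

\begin{lemma}\label{lem:collide}
If $n\ge3$, then every curve $c$ bounding a disk with two punctures is a vertex.
\end{lemma}

\begin{proof}
We use two classification theorems. In genus at least 2, a framing is determined up to
mapping classes by its winding numbers around the punctures and, when these are all
odd, the Arf invariant of $q$ \cite{Kawazumi}. For the framing of a differential, this
invariant is the spin parity. By \cite{KZ}, in genus at least 3 every stratum is
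nonempty, and both parities occur when all orders are even. A stratum with at least
three zeros is connected, unless all orders are even, in which case its components are
distinguished by parity.

Say that the disk contains the zeros of orders $k_1$ and $k_2$. By (HC), the winding
number of $c$, with the disk on its right, is $-1-k_1-k_2$. Collapse the disk to a
puncture. By the two classifications, the restriction of $\phi$ is the framing of a
marked differential with zeros of orders $k_1+k_2,k_3,\dots,k_n$.

Break the first zero into zeros of orders $k_1$ and $k_2$ at distance $\varepsilon$.
This can be done by a surgery supported within distance $O(\varepsilon)$ of that zero
\cite[\S4.2]{KZ}. The new framing agrees with $\phi$ outside the disk and on the loops
around its two punctures, so it equals $\phi$. Since $n\ge3$, the framing determines
the component of the stratum, so the new surface lies in $\Hphi$. As
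$\varepsilon\to0$, these surfaces converge to the point of $\cT_{g,n}(c)$ given by the
original surface with a three-pointed sphere attached.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We check the hypotheses of Proposition~\ref{prop:criterion}. Adjacent vertices are
nested, hence disjoint. Condition (X3) follows from Lemma~\ref{lem:commutator}. For
(X2), let $\gamma_0$ be an admissible curve of $\gamma$ if there is one. Otherwise let
$\gamma_0=\gamma$, which misses a handle by Lemma~\ref{lem:top}.

For (X1), let $a_H$ be an admissible curve in $H$. If $a$ is admissible and disjoint
from $H$, then $a\cup a_H$ does not separate, so $d(a,a_H)\le2$ by
Lemma~\ref{lem:pairs}. Now let $\gamma$ be any vertex disjoint from $H$. If $\gamma$
contains an admissible curve, it follows that $d(\gamma,a_H)\le3$. If not, take $Y$
from Lemma~\ref{lem:top}. Then $d(\gamma,a_{H'})\le2$ for every handle
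$H'\subseteq Y$. Since $H$ is either contained in $Y$ or disjoint from it, we get
$d(\gamma,a_H)\le4$.

Hence $\Cbd$ is quasi-isometric to $\hP$. By Theorem~\ref{thm:model}, it is
hierarchically hyperbolic, and it remains to decide when it has disjoint witnesses.

Suppose that $n\le2$. Apply Lemma~\ref{lem:witnesses} with $N=|\chi(S)|$ and at most
one puncture on each side. A separating curve of $S$ lying in $W^\pm$ would bound a
disk with at least two punctures there. So every curve disjoint from $W^+$ or $W^-$ is
nonseparating, and has $|\phi|>|\chi(S)|$. By Lemma~\ref{lem:top}, every vertex
contains a curve with $|\phi|\le|\chi(S)|$. Thus $W^+$ and $W^-$ are disjoint
witnesses.

Suppose that $n\ge3$, and let $V,W$ be disjoint subsurfaces. Let $Z$ be the component
of $S\setminus\partial V$ containing $W$. The complement of $Z$ is connected and
contains $V$. Either $Z$ or its complement contains two punctures, and therefore
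contains a curve bounding a disk with two punctures. By Lemma~\ref{lem:collide} this
curve is a vertex, and it is disjoint from $V$ or from $W$. So $V$ and $W$ are not
both witnesses.
\end{proof}

\end{document}
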